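\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\sS}{\mathsf S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the Laplace transform formula\\ for the Airy$_\beta$ line ensemble}
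\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorin, Xu, and Zhang characterized the Airy$_\beta$ line ensemble by principal value integrals for the joint moments of its Laplace transforms. We give a short proof of their theorem for all $\beta>0$. We also recover their two edge limits, for the Dyson Brownian Motion and for the G$\beta$E corners process.

We let Dunkl operators act on power sums instead of monomials. In this basis no cancellations are needed, and one weighted $L^2$ estimate controls the edge limit. A sum over set partitions converts the answer into the principal value integral. Continuity of the curves comes from reversibility.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The largest eigenvalues of the Gaussian $\beta$ Ensemble converge to the spectrum of the Stochastic Airy Operator \cite{RRV}. Adding a time variable turns this point process into a family of ordered random curves, the Airy$_\beta$ line ensemble. At $\beta=2$ these are the curves of \cite{PS,CH}, which are basic objects of the KPZ universality class. The edge limit of the dynamics was constructed in \cite{Landon} for $\beta\ge1$, and in \cite{GXZ,HZ} for all $\beta>0$.

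The main theorem of Gorin, Xu, and Zhang \cite{GXZ} determines the law of the curves by an explicit formula for multi-time moments. The formula has since been used to prove Gaussian free field asymptotics \cite{GZ}. Its proof expands high powers of Dunkl operators into signed walks, whose absolute weights are too large to be summed in the limit. It therefore needs a classification of the walks, two rounds of cancellations, and a quantitative coupling with Brownian bridges. We know of no other proof. The pole evolution method of \cite{HZ,HXX} gives existence and convergence of the curves, but it does not give the formula.

In this text we prove the full theorem without any of those three steps. We also prove the two convergence theorems of \cite{GXZ}, which take little additional work.

\subsection{Two extensions of the Gaussian $\beta$ Ensemble}

Set $\theta=\beta/2$. The Gaussian $\beta$ Ensemble (G$\beta$E) of size $n$ is the law on $\lambda_1\ge\dots\ge\lambda_n$ with density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^\beta\prod_ie^{-\lambda_i^2/2}$.

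The \emph{Dyson Brownian Motion} (DBM) is the ordered strong solution \cite{CL} of
\[
\dd Y_i(u)=\dd W_i(u)+\theta\sum_{j\ne i}\frac{\dd u}{Y_i(u)-Y_j(u)},\qquad Y_i(0)=0,\qquad 1\le i\le n,
\]
where the $W_i$ are independent standard Brownian motions. Its stationary version is $\lambda(t)=e^{-t/2}Y(e^t)$, $t\in\R$. This is a reversible diffusion with G$\beta$E marginals, see \cite{RV,Demni}. It solves the same equation with the extra drift $-\lambda_i/2$.

The \emph{G$\beta$E corners process} is a sequence of rows $y^n\in\R^n$, $n\ge1$, where $y^n$ is a G$\beta$E of size $n$. Given $y^n,y^{n+1},\dots$, the row $y^{n-1}$ interlaces with $y^n$ and has density proportional to $\prod_{i<j}(y^{n-1}_i-y^{n-1}_j)\prod_{i,j}|y^{n-1}_i-y^n_j|^{\theta-1}$.

\subsection{The line ensemble and the edge limits}

The following two statements are Theorems 1.4--1.6 of \cite{GXZ}. The function $\bL_\beta$ is recalled in Definition \ref{def:L}.

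\begin{theorem}\label{thm:main}
Let $\beta>0$. There is a stationary family of continuous real-valued processes $\A_1\ge\A_2\ge\cdots$ on $\R$ such that, for all $m\ge1$, $k_1,\dots,k_m>0$, and $\tau_1\le\dots\le\tau_m$,
\begin{equation}\label{eq:main}
\E\Biggl[\prod_{\ell=1}^m\sum_{i=1}^\infty\exp\bigl(k_\ell\A_i(\tau_\ell)/2\bigr)\Biggr]=\bL_\beta(\vec k,\vec\tau).
\end{equation}
These identities determine its law among all ordered families of continuous processes with values in $[-\infty,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:conv}
Let $y$ be the corners process and let $Y$ be the DBM with $N$ particles. As $N\to\infty$, each of the families
\[
2N^{2/3}\Biggl(\frac{y_i^{\lfloor N-\tau N^{2/3}\rfloor}}{\sqrt{2\beta(N-\tau N^{2/3})}}-1\Biggr),\qquad
2N^{2/3}\Biggl(\frac{Y_i\bigl(2(N+\tau N^{2/3})/\beta\bigr)}{2\sqrt{N(N+\tau N^{2/3})}}-1\Biggr)
\]
converges in law to $\A_i(\tau)$, locally uniformly in $\tau$ and jointly for finitely many $i$.
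\end{theorem}

\subsection{Methodology}

As in \cite{GXZ} and the earlier work \cite{BGC}, we extract moments by applying Dunkl operators to Bessel generating functions. We then proceed differently in three places.

First, we write the operators in the basis of power sums, and we use their exponentials rather than their powers. A Dunkl operator becomes the generator of a killed random walk plus a perturbation, and the perturbation series converges geometrically, uniformly in $N$. In this basis the operator has the form of the Lax operator of Nazarov and Sklyanin \cite{NS}, whose path expansions were studied by Moll \cite{Moll}. The closest earlier work is that of Xu \cite{Xu}. He used the Nazarov--Sklyanin operators at the edge of Jack processes and found an absolutely convergent expansion in Brownian bridges with paired jumps. Our series $\bM_\beta$ is of exactly this kind, and its form should be credited to him. He identified his expansion with Airy$_\beta$ moments at equal times for $\beta\ge1$, using edge universality, and stated the multi-time case as an expectation. We estimate the series in a scale of norms, a device due to Ovsyannikov \cite{Ovs}.

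Second, we prove $\bM_\beta=\bL_\beta$ directly in the continuum. The two expressions are related by the change of basis between power sums and monomial symmetric functions.

Third, we get time regularity for the DBM from the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. We transfer it to the corners process by analyticity in the number of particles.

We use no lemma of \cite{GXZ} or \cite{Xu}. Besides textbook probability, the inputs are the facts on the two models stated above and the three classical properties of Bessel functions in Section \ref{ssec:bessel}.

\medskip
\noindent\textbf{Notations.}
A \emph{list} $\nu=(\nu_1,\dots,\nu_r)$ is a finite, possibly empty, tuple of positive numbers, and $|\nu|$ is their sum. All functions of lists are symmetric. We write $\nu\cup q$ for $\nu$ with $q$ appended, and $\nu\setminus i$ for $\nu$ with the $i$th entry deleted. For a set of indices $B$, we put $\nu_B=\sum_{i\in B}\nu_i$, and $\nu\setminus B$ deletes these entries. The indicator of the empty list is $\one_\varnothing$. All constants may depend on $\beta$.

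\section{Formulas for joint moments}

\subsection{Brownian kernels}

Let $P_t$ be the centered Gaussian density of variance $t$. For $h,h'>0$ put
\[
F(t;h,h')=P_t(h-h')-P_t(h+h'),\qquad F_0(t;h)=\frac{2h}{t}P_t(h),\qquad F_{00}(t)=\frac{2}{\sqrt{2\pi t^3}}.
\]
Then $F$ is the kernel of Brownian motion killed at $0$, and $\frac12F_0(\cdot\,;h)$ is the density of the killing time. Multiplying $F$, $F_0$, $F_{00}$ by $\E\exp(\beta^{-1}\int_0^tZ)$ defines $I$, $I_0$, $I_{00}$. Here $Z$ is a three-dimensional Bessel bridge of duration $t$ with endpoints $(h,h')$, $(0,h)$, $(0,0)$, respectively. The Markov property gives
\begin{equation}\label{eq:CK}
I_0(t+u;h)=\int_0^\infty I_0(t;y)I(u;y,h)\,\dd y,\qquad I_{00}(t+u)=\int_0^\infty I_0(t;y)I_0(u;y)\,\dd y.
\end{equation}
Stopping a path from $y+p$ at its first visit to $p>0$ gives
\begin{equation}\label{eq:hit}
\begin{split}
I(t;y+p,h)&=e^{tp/\beta}I(t;y,h-p)\one_{h>p}+\frac12\int_0^te^{up/\beta}I_0(u;y)I(t-u;p,h)\,\dd u,\\
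I_0(t;y+p)&=\frac12\int_0^te^{up/\beta}I_0(u;y)I_0(t-u;p)\,\dd u.
\end{split}
\end{equation}
The same identities hold for $F,F_0,F_{00}$, with $\beta^{-1}$ replaced by $0$. A Bessel bridge from $0$ to $y$ is at most $y$ plus the norm of a centered three-dimensional Brownian bridge. Using $e^x-1\le xe^x$, we deduce that
\begin{equation}\label{eq:IF}
F_0(\epsilon;y)\le I_0(\epsilon;y)\le(1+C\epsilon e^y)F_0(\epsilon;y),\qquad 0<\epsilon\le\min(1,\beta/2).
\end{equation}

\subsection{Blocks}

We describe the integral of \cite{GXZ} chronologically.

\begin{definition}\label{def:L}
A \emph{state} $(h;\mu)$ consists of an active height $h\ge0$ and a list $\mu$ of \emph{blocks}. A \emph{history} has $m$ consecutive stages, of durations $k_1,\dots,k_m$, and begins and ends with the empty list. At the start of a stage we either set $h=p=0$, or remove one block $p$ from the list and set $h=p$. Every stage ends with $h=0$. Within a stage finitely many \emph{events} occur:
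\[
\begin{array}{llll}
\text{birth:}&(h;\mu)\to(h-q;\mu\cup q),&0<q<h,&\text{weight }\frac12;\\[2pt]
\text{exchange:}&(h;\mu)\to(h+\mu_i-q;(\mu\setminus i)\cup q),&q\text{ between }\mu_i\text{ and }h,&\text{weight }\frac12\operatorname{sgn}(h-\mu_i);\\[2pt]
\text{death:}&(0;\mu)\to(\mu_i;\mu\setminus i),&&\text{weight }-\frac12.
\end{array}
\]
They cut the stage into \emph{segments}, on which only the active height changes. An \emph{ordinary} segment of duration $t$ starting from $h$ has weight $I(t;h,h')$ if it ends in a birth or exchange at height $h'$. It has weight $I_0(t;h)$ if it ends in a death or finishes the stage. All segments are ordinary except the first one of each stage, for which the rules are as follows.
\begin{itemize}
\item It may end in a birth or exchange at a height $h'>p$, with weight $e^{tp/\beta}I_0(t;h'-p)$.
\item If $p=0$, it may instead end in a death or finish the stage, with weight $I_{00}(t)$.
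\item If $p>0$, it may instead be a \emph{virtual block}, with weight $\frac12e^{tp/\beta}I_{00}(t)$. A virtual block ends without an event and is followed by an ordinary segment starting from $p$.
\end{itemize}
Between stages $\ell$ and $\ell+1$ there is a factor $e^{-(\tau_{\ell+1}-\tau_\ell)|\mu|/2}$. We multiply all weights, integrate the times and the variables $h',q$ against Lebesgue measure, and sum over the discrete choices. Let $\bL_{\beta,\epsilon}(\vec k,\vec\tau)$ be the result when every first segment is required to be longer than $\epsilon$. Then $\bL_\beta=\lim_{\epsilon\to0+}\bL_{\beta,\epsilon}$.
\end{definition}

\begin{remark}
Here is the dictionary with \cite[Section 2]{GXZ}. The entries of $\mu$ are the nonzero values of the block functions $\mathbf p_j$, and $h=\mathbf H-\mathbf p^0$. The block removed at the start of stage $\ell$ is $\mathbf p_\ell$. The blocks that die are the $\mathbf p_j$ with $j>m$, numbered in order of birth. The duration of the virtual block in stage $\ell$ is $\boldsymbol\upsilon_\ell$. First segments form the classes $\Xi_1,\Xi_2$, and ordinary segments form $\Xi_3,\Xi_4$. The sign attached there to the segment following a downward jump of $\mathbf p^0$ is attached here to the jump itself. The change of variables has Jacobian $1$, and our restriction on first segments is the domain denoted there by $\mathcal K_\epsilon$.
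\end{remark}

\subsection{An absolutely convergent series}\label{ssec:M}

For functions $f(h;\nu)$ define
\begin{equation}\label{eq:J}
\J f(h;\nu)=\Bigl(\frac1\beta-\frac12\Bigr)hf(h;\nu)+\frac12\int_0^hf(h-q;\nu\cup q)\,\dd q+\frac1\beta\sum_i\nu_if(h+\nu_i;\nu\setminus i).
\end{equation}
Let $\sS_t$ act on the variable $h$ with kernel $F(t;\cdot,\cdot)$, and let $\langle F_0(t),f\rangle(\nu)=\int_0^\infty F_0(t;h)f(h;\nu)\,\dd h$. Given a function of lists $G$, set for $j\ge1$
\begin{equation}\label{eq:f}
\begin{aligned}
f^{(0)}_t(h;\nu)&=F_0(t;h)G(\nu),&\quad f^{(j)}_t&=\int_0^t\sS_{t-u}\J f^{(j-1)}_u\,\dd u,\\
\T^{(0)}(k)G&=\langle F_0(k/2),f^{(0)}_{k/2}\rangle,&\quad\T^{(j)}(k)G&=\int_0^k\langle F_0(k-u),\J f^{(j-1)}_u\rangle\,\dd u.
\end{aligned}
\end{equation}
Note that $\T^{(0)}(k)G=F_{00}(k)G$. For $s_1,\dots,s_{m-1}\ge0$ we define
\begin{equation}\label{eq:M}
\bM_\beta(\vec k,\vec s)=\sum_{j_1,\dots,j_m\ge0}\Bigl[\T^{(j_1)}(k_1)\,e^{-s_1|\nu|/2}\,\T^{(j_2)}(k_2)\cdots e^{-s_{m-1}|\nu|/2}\,\T^{(j_m)}(k_m)\one_\varnothing\Bigr](\varnothing).
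\end{equation}

\begin{theorem}\label{thm:LM}
Let $0<\epsilon\le\min(1,\beta/2,k_1/2,\dots,k_m/2)$. The integral $\bL_{\beta,\epsilon}(\vec k,\vec\tau)$ and the series \eqref{eq:M} converge absolutely. The limit $\bL_\beta(\vec k,\vec\tau)$ exists and equals $\bM_\beta(\vec k,\vec s)$, where $s_\ell=\tau_{\ell+1}-\tau_\ell$.
\end{theorem}

Sections \ref{sec:dunkl} and \ref{sec:limit} show that the prelimit moments converge to $\bM_\beta$. Theorem \ref{thm:LM} is proved in Section \ref{sec:blocks}.

\section{Joint moments through Dunkl operators}\label{sec:dunkl}

\subsection{A lattice version of the series}

Fix $N$ and put $\eta=N^{-1/3}$. For a configuration $\lambda\in\R^n$ write
\[
a_i(\lambda)=2N^{2/3}\Bigl(\frac{\lambda_i}{\sqrt{2\beta n}}-1\Bigr),\qquad X_k(\lambda)=\sum_{i=1}^ne^{ka_i(\lambda)/2}.
\]
We consider random configurations $\lambda^1,\dots,\lambda^m$ of sizes $n_1,\dots,n_m$ in two settings.
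\begin{itemize}
\item[(D)] $\lambda^\ell=\lambda(t_\ell)$ for the stationary DBM, with $t_1\le\dots\le t_m$ and $s_\ell=\eta^{-1}(t_{\ell+1}-t_\ell)$.
\item[(C)] $\lambda^\ell=y^{n_\ell}$ for the corners process, with $n_1\ge\dots\ge n_m$ and $s_\ell=\eta^{-1}\log(n_\ell/n_{\ell+1})$.
\end{itemize}

Let heights and entries of lists now lie in $\eta\N=\{\eta,2\eta,\dots\}$. Integrals are taken against $\dd_\eta h$, which is $\eta$ times counting measure. Let $P^\eta_t$ be the $\dd_\eta$-density of the walk on $\eta\mathbb Z$ that jumps by each of $\pm\eta$ at rate $\frac12\eta^{-2}$. Put
\[
F^\eta(t;h,h')=P^\eta_t(h-h')-P^\eta_t(h+h'),\qquad F^\eta_0(t;h)=\eta^{-1}F^\eta(t;h,\eta),
\]
and let $\sS^\eta_t$ have kernel $F^\eta$. For $h\in\{0,\eta,2\eta,\dots\}$, define $\J^\eta f(h+\eta;\nu)$ as the right-hand side of \eqref{eq:J}, with the integral taken against $\dd_\eta q$ over $0<q<h$. Finally, let $\mathsf RG(h;\nu)=\one_{h>\eta}\,G(\nu\cup(h-\eta))$.

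Given a parameter $\kappa$, we repeat \eqref{eq:f} with $F_0^\eta$, $\sS^\eta$, $\kappa\J^\eta$ in place of $F_0$, $\sS$, $\J$, starting from
\begin{equation}\label{eq:f0}
f^{(0)}_t=\kappa^{-1}F^\eta_0(t;h)G(\nu)+\eta\,\sS^\eta_t\mathsf RG.
\end{equation}
Using $\kappa_\ell$ in the $\ell$th factor of \eqref{eq:M} defines $\bM^\eta(\vec k,\vec s,\vec\kappa)$. The value $\eta=0$ will denote the continuum objects, so that $\bM^0(\vec k,\vec s,\vec1)=\bM_\beta(\vec k,\vec s)$.

\begin{prop}\label{prop:exact}
In both settings, $\E\prod_{\ell=1}^mX_{k_\ell}(\lambda^\ell)=\bM^\eta(\vec k,\vec s,\vec\kappa)$ with $\kappa_\ell=N/n_\ell$.
\end{prop}

\subsection{Multivariate Bessel functions}\label{ssec:bessel}

The Dunkl operators in $x_1,\dots,x_n$ are $D_i=\partial_i+\theta\sum_{j\ne i}\frac{1-(ij)}{x_i-x_j}$, where $(ij)$ transposes $x_i$ and $x_j$. The Bessel function $\B_\lambda(x)$ is entire and symmetric in $x$, and its Taylor coefficients are polynomials in $\lambda\in\R^n$. It has the following properties.
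\begin{itemize}
\item[(B1)] $\B_\lambda(0)=1$, $\B_{c\lambda}(x)=\B_\lambda(cx)$, and $\sum_iD_i^d\,\B_\lambda=(\sum_i\lambda_i^d)\,\B_\lambda$ for $d\ge1$ \cite{Opdam}.
\item[(B2)] $\E[\B_{Y(u')}(x)\mid Y(u)]=e^{(u'-u)\sum x_i^2/2}\,\B_{Y(u)}(x)$ for $u'\ge u\ge0$. This is the Dunkl transform of the heat kernel \cite{Rosler,RV}. The DBM is the radial Dunkl process for every $\beta>0$ by \cite{Demni}.
\item[(B3)] $\E[\B_{y^{n'}}(x_1,\dots,x_{n'})\mid y^n]=\B_{y^n}(x_1,\dots,x_{n'},0,\dots,0)$ for $n'\le n$ \cite{OO,GK}.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:exact}}

\emph{Step 1: polynomial observables.} For $\lambda\in\R^n$ put $\Psi_\lambda(x)=\B_\lambda(\sqrt{\theta n}\,x)\,e^{-\theta n\sum x_i^2/2}$ and $\mathsf L_i=x_i+(\theta n)^{-1}D_i$. By (B1), for each polynomial $\phi$ the operator $\sum_i\phi(\mathsf L_i)$ multiplies $\Psi_\lambda$ by $\sum_i\phi(\lambda_i/\sqrt{\theta n})$. By (B2) and (B3),
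\[
\E\Psi_{\lambda^1}=1,\qquad\E[\Psi_{\lambda^{\ell+1}}(x)\mid\lambda^1,\dots,\lambda^\ell]=\Psi_{\lambda^\ell}(e^{-\eta s_\ell/2}x),
\]
where in (C) the last argument is padded with zeros. We use these relations alternately, as identities of power series, and then set $x=0$. This shows that $\E\prod_\ell\sum_i\phi_\ell(\lambda^\ell_i/\sqrt{\theta n_\ell})$ is the constant term of the following polynomial. Start from $1$ and apply $\sum_{i\le n_\ell}\phi_\ell(\mathsf L_i)$ for $\ell=1,\dots,m$ in turn. After the $\ell$th operator, rescale $x$ by $e^{-\eta s_\ell/2}$ and set the surplus variables to zero.

\emph{Step 2: power sums.} Write $\mathsf p_d=\sum_ix_i^d$ and $\mathsf p_{\vec d}=\mathsf p_{d_1}\cdots\mathsf p_{d_r}$ with $d_i\ge1$. Since $\mathsf p_{\vec d}$ is symmetric and $\sum_{j\ne1}\frac{x_1^c-x_j^c}{x_1-x_j}=\sum_{d=0}^{c-1}x_1^{c-1-d}\mathsf p_d-cx_1^{c-1}$, we have
\begin{multline}\label{eq:lax}
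\mathsf L_1(x_1^c\mathsf p_{\vec d})=(x_1^{c+1}+\one_{c\ge1}x_1^{c-1})\,\mathsf p_{\vec d}\\
+\frac1n\Bigl[(\theta^{-1}-1)c\,x_1^{c-1}\mathsf p_{\vec d}+\sum_{d=1}^{c-1}x_1^{c-1-d}\mathsf p_d\mathsf p_{\vec d}+\theta^{-1}\sum_id_i\,x_1^{c+d_i-1}\mathsf p_{\vec d\setminus i}\Bigr].
\end{multline}
To apply $\sum_i\phi(\mathsf L_i)$ to $\mathsf p_{\vec d}$, we apply $\phi(\mathsf L_1)$ and then replace $x_1^c$ by $\mathsf p_c$, with $\mathsf p_0=n$. Setting variables to zero does not change $\mathsf p_d$ for $d\ge1$. Algebraic relations among the power sums do not affect the constant term.

\emph{Step 3: exponentials.} We need $\phi_\ell(z)=\exp(k_\ell\eta^{-2}(z-2)/2)$, which we expand in Taylor series. On the probabilistic side this is allowed by Gaussian tails. In \eqref{eq:lax} the degree either rises by one with coefficient $1$, or drops by one with coefficients of total size $O(1+\text{degree})$. So the paths of $M$ steps from degree $0$ to degree $0$ have total absolute weight at most $(CM)^{M/2}$. The Taylor coefficients contribute at most $C^M/M!$, with $C$ depending on the fixed parameters. Hence the expansion converges absolutely and may be regrouped.

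Encode $x_1^c\mathsf p_{\vec d}$ by the state $(\eta(c+1);\eta\vec d\,)$, and transpose all operators, so that they act on functions of states. By \eqref{eq:lax}, $\frac12\eta^{-2}(\mathsf L_1-2)$ becomes the generator of $\sS^\eta$ plus $\kappa\J^\eta$. The rescaling of $x$ becomes $e^{-s_\ell|\nu|/2}$. The replacement of $x_1^c$ becomes $G\mapsto n\one_{h=\eta}G+\mathsf RG$, and applying $\eta\sS^\eta_t$ to this function gives \eqref{eq:f0}. Expanding the exponential in powers of $\kappa\J^\eta$ and evaluating at $h=\eta$, we see that one stage sends $G$ to $\eta^{-1}\sum_jf^{(j)}_k(\eta;\nu)$. This equals $\sum_j\T^{(j)}(k)G$, because $\eta^{-1}\sS_t^\eta f(\eta;\cdot)=\langle F_0^\eta(t),f\rangle$. \qed

\section{Scaling limit of the moments}\label{sec:limit}

\subsection{Asymptotic statement}

\begin{prop}\label{prop:limit}
There is $C_0\ge1$, depending only on $\beta$, with the following properties. Write $Q=k_1+\dots+k_m$.
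\begin{itemize}
\item[(a)] If $0\le\eta\le\min(1,(2C_0Q)^{-1})$, then the series $\bM^\eta$ converges absolutely and uniformly for complex $\kappa_\ell$ with $|\kappa_\ell-1|\le\frac12$, and
\[
|\bM^\eta(\vec k,\vec s,\vec\kappa)|\le(2C_0)^me^{8C_0^2Q^3}\prod_\ell k_\ell^{-3/2}.
\]
On $|\kappa_\ell-1|\le\frac14$ it is Lipschitz in $\vec\kappa$, uniformly in $\eta$ and $\vec s$.
\item[(b)] If $\eta\to0$, $\vec\kappa\to\vec1$, and $\vec s\,'\to\vec s$, then $\bM^\eta(\vec k,\vec s\,',\vec\kappa)\to\bM_\beta(\vec k,\vec s)$.
\item[(c)] For fixed $m$, as $k\to0$ we have $\bM_\beta((k,\dots,k),\vec0)=F_{00}(k)^m(1+O(k))$.
\end{itemize}
\end{prop}

\subsection{A general bound}

For $\sigma\ge0$ we use the norms
\[
\|G\|_\sigma=\sup_\nu e^{-\sigma|\nu|}|G(\nu)|,\qquad\|f\|_\sigma=\sup_\nu e^{-\sigma|\nu|}\bigl\|e^{-\sigma h}f(h;\nu)\bigr\|_{L^2(\dd_\eta h)}.
\]

\begin{lemma}\label{lem:bound}
There is $C_0\ge1$ such that, whenever $0\le\eta\le1$, $|\kappa-1|\le\frac12$, $0<k\le\omega$, and $\eta(\sigma+\omega)\le1$, we have for all $j\ge0$
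\[
\max\Bigl(k^{3/4}\|f^{(j)}_k\|_{\sigma+\omega},\ k^{3/2}\|\T^{(j)}(k)G\|_{\sigma+\omega}\Bigr)\le C_0\Bigl(\frac{C_0k}{\omega}\Bigr)^je^{2(\sigma+\omega)^2k}\|G\|_\sigma.
\]
\end{lemma}

\begin{proof}
For $\eta\sigma\le1$ and $\delta>0$ we claim that
\begin{equation}\label{eq:three}
\|\J^\eta f\|_{\sigma+\delta}\le\frac C\delta\|f\|_\sigma,\qquad\|\sS^\eta_tf\|_\sigma\le e^{\sigma^2t}\|f\|_\sigma,\qquad\|\langle F^\eta_0(t),f\rangle\|_\sigma\le Ct^{-3/4}e^{2\sigma^2t}\|f\|_\sigma.
\end{equation}
Each term of \eqref{eq:J} translates the variable $h$ and preserves $h+|\nu|$. By Minkowski's inequality, the three terms contribute at most $C\|f\|_\sigma$ times $\sup_hhe^{-\delta h}$, $\int_0^\infty e^{-\delta q}\dd_\eta q$, and $\sup_\nu|\nu|e^{-\delta|\nu|}$, respectively. Each of these is at most $1/\delta$. The shift by $\eta$ in $\J^\eta$ only decreases the weight. The other two bounds follow from Lemma \ref{lem:walk}(i),(ii) by the Young and Cauchy--Schwarz inequalities.

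Next, $\|\mathsf RG\|_{\sigma+\omega/2}\le\omega^{-1/2}\|G\|_\sigma$, and $\eta\omega^{-1/2}\le t^{-3/4}$ for $t\le\omega$. Together with Lemma \ref{lem:walk}(ii), this gives
\[
\|f^{(0)}_t\|_{\sigma+\omega/2}\le Ct^{-3/4}e^{(\sigma+\omega)^2t}\|G\|_\sigma,\qquad t\le k,
\]
and settles the case $j=0$. For $j\ge1$, unroll the recursion \eqref{eq:f} into an integral over durations $t_0+\dots+t_j=k$. Apply \eqref{eq:three} with $\delta=\omega/(2j)$ at each of the $j$ factors $\J^\eta$. The integrand is then bounded by $C(Cj/\omega)^je^{2(\sigma+\omega)^2k}\|G\|_\sigma$ times $t_j^{-3/4}$ for $f_k^{(j)}$, and times $t_0^{-3/4}t_j^{-3/4}$ for $\T^{(j)}(k)G$. The corresponding Dirichlet integrals are
\[
\frac{\Gamma(1/4)\,k^{j-3/4}}{\Gamma(j+1/4)}\qquad\text{and}\qquad\frac{\Gamma(1/4)^2\,k^{j-3/2}}{\Gamma(j-1/2)}.
\]
Stirling's formula finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

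Apply Lemma \ref{lem:bound} to the factors of \eqref{eq:M} from right to left, starting with $\|\one_\varnothing\|_0=1$ and taking $\omega=2C_0k_\ell$ in the $\ell$th factor. The term with indices $\vec j$ is at most $2^{-\sum j_\ell}C_0^me^{8C_0^2Q^3}\prod k_\ell^{-3/2}$. This gives the bound in (a). Every term is holomorphic in $\vec\kappa$, so the Lipschitz property follows from Cauchy's estimate. Taking $\omega=1$ instead gives (c), since the term $\vec j=0$ is $F_{00}(k)^m$.

For (b), the bound just proved lets us fix $\vec j$. The proof of Lemma \ref{lem:bound} dominates the integrand by an integrable function of the durations that does not depend on $\eta$. So we may also fix all durations to be positive numbers. What remains is a finite composition of operators.

Say that lattice functions $f^\eta$ converge to $f$ if two conditions hold. First, $|f^\eta|\le Ce^{\sigma(h+|\nu|)}$ with $C,\sigma$ independent of $\eta$. Second, for each list length $r$, the function $f$ is continuous on $[0,\infty)^{r+1}$ and $f^\eta-f\to0$ uniformly on the lattice points of bounded sets. We use the same notion for functions of lists alone. By Lemma \ref{lem:walk}(iii) and convergence of Riemann sums, it is preserved by $\J^\eta$, by $\sS^\eta_t$, by pairing with or multiplying by $F_0^\eta(t)$, and by the factors $e^{-s'_\ell|\nu|/2}$. The last term of \eqref{eq:f0} converges to $0$. This proves (b). \qed

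\section{Identification with the integral over blocks}\label{sec:blocks}

In this section $\eta=0$ and $\kappa=1$, and $\epsilon$ is as in Theorem \ref{thm:LM}.

\subsection{Removal of virtual blocks}

Cut the first segment of each stage at time $\epsilon$, using \eqref{eq:CK}. Suppose that the stage starts from $p>0$ and that its first event is a birth or exchange, at time $t$ and height $h$. By \eqref{eq:hit}, the histories with and without a virtual block contribute together
\begin{multline*}
e^{tp/\beta}I_0(t;h-p)\one_{h>p}+\frac12\int_\epsilon^te^{vp/\beta}I_{00}(v)I(t-v;p,h)\,\dd v\\
=\int_0^\infty e^{\epsilon p/\beta}I_0(\epsilon;y)\,I(t-\epsilon;y+p,h)\,\dd y.
\end{multline*}
The second line of \eqref{eq:hit} gives the same conclusion when the first event is a death or there is no event. For $p=0$ it is just \eqref{eq:CK}. So the rules for first segments can be replaced by one rule: \emph{at time $\epsilon$ of the stage the active height is $y+p$, with weight $e^{\epsilon p/\beta}I_0(\epsilon;y)\,\dd y$, and all subsequent segments are ordinary.}

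On ordinary segments we expand the exponential of the area in its Taylor series. This replaces $I,I_0$ by $F,F_0$ and introduces a fourth event, a \emph{mark}, which keeps the state and has weight $h/\beta$. Both modifications only split or merge positive factors. Hence they preserve the integral of the absolute weight as well as the signed integral. From now on we use these modified histories.

\subsection{Absolute convergence}

\begin{lemma}\label{lem:abs}
For fixed $\epsilon$, the integral of the absolute weight over all histories is finite.
\end{lemma}

\begin{proof}
Constants here may depend on $\vec k$ and $\epsilon$. Fix the sequence of types of events in each stage. Suppose that there are $d$ deaths and $j$ other events, $b$ of which are births. Every block dies or is removed at the start of a stage, so $b-m\le d\le b$. For given $j$ there are at most $C^{j+1}$ sequences, and every list has at most $j$ entries.

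Fix also the durations of the segments. Let $\rho$ be the density of the absolute weight of partial histories, as a function of the current state. The reference measure is $\dd h\,\dd\mu_1\cdots\dd\mu_r/r!$, without $\dd h$ between stages. We track a bound $\rho\le Ke^{-\varsigma H}$, where $H=h+|\mu|$ and $0\le\varsigma\le2\sigma$, for a number $\sigma\ge m$ chosen below. The table lists the new density at $(h;\mu)$ after each step, and the factor by which the bound is multiplied.
\[
\begin{array}{lll}
\text{start of a stage}&I_0(\epsilon;h)\rho(\mu)+\int_0^he^{\epsilon p/\beta}I_0(\epsilon;h-p)\rho(\mu\cup p)\,\dd p\quad&C_\sigma e^{H}\\[3pt]
\text{segment and death}&\frac12\int F_0(t;h')\rho(h';\mu\cup h)\,\dd h'&t^{-1/2}\\[3pt]
\text{last segment of a stage}\quad&\int F_0(t;h')\rho(h';\mu)\,\dd h'&t^{-1/2}\\[3pt]
\text{any other segment}&\int F(t;h',h)\rho(h';\mu)\,\dd h'&e^{2\sigma^2t}\\[3pt]
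\text{birth}&\frac12\sum_i\rho(h+\mu_i;\mu\setminus i)&j\\[3pt]
\text{exchange}&\frac12\sum_i\int_{V_i}\rho(h+\mu_i-p;(\mu\setminus i)\cup p)\,\dd p&H\\[3pt]
\text{mark}&h\rho(h;\mu)/\beta&H/\beta
\end{array}
\]
The first line uses \eqref{eq:IF}, and the next two use $\int F_0(t;h)\,\dd h\le t^{-1/2}$. The set $V_i$ consists of those $p\in(0,h+\mu_i)$ for which $\mu_i$ lies between $p$ and $h+\mu_i-p$. Its measure is $2\min(h,\mu_i)\le2\mu_i$. The factors between stages are at most $1$.

Begin with $K=1$ and $\varsigma=2\sigma$. Absorb each factor $e^H$ by lowering $\varsigma$ by $1$. Absorb each factor $H\le(j/\sigma)e^{\sigma H/j}$ by lowering $\varsigma$ by $\sigma/j$. Then $\varsigma$ stays nonnegative. For $j\ge1$ the final weight is at most $C_\sigma C^jj^b(j/\sigma)^{j-b}\prod t^{-1/2}$, where the product runs over the segments that end at height $0$.

Now integrate over the durations. A stage with $d_\ell$ deaths and $j_\ell$ other events gives the Dirichlet integral
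\[
\frac{\pi^{(d_\ell+1)/2}(k_\ell-\epsilon)^{j_\ell+(d_\ell-1)/2}}{\Gamma(j_\ell+(d_\ell+1)/2)}.
\]
The product of these over $\ell$ is at most $C^jj^{-j-d/2}$. So each sequence of types has finite weight, and for $j\ge\sigma^2$ this weight is at most
\[
C_\sigma C^j\sigma^{b-j}j^{-d/2}\le C_\sigma C^j\sigma^{b-j-d}\le C_\sigma\sigma^m(C/\sigma)^j.
\]
Since $C$ does not depend on $\sigma$, the sum over all sequences converges for large $\sigma$.
\end{proof}

\subsection{Change of basis}

Marks, births, and exchanges are collected in the operator
\[
\K g(h;\mu)=\frac h\beta g(h;\mu)+\frac12\int_0^hg(h-q;\mu\cup q)\,\dd q+\frac12\sum_i\int_{\mu_i}^hg(h+\mu_i-q;(\mu\setminus i)\cup q)\,\dd q.
\]
The last integral is oriented, which accounts for the sign of an exchange. Define
\[
\Pi G(\nu)=\sum_{\{B_1,\dots,B_r\}}G(\nu_{B_1},\dots,\nu_{B_r}),\qquad\hat g(h;\mu)=g(h;\mu)+\sum_ig(h+\mu_i;\mu\setminus i),
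\]
where the first sum is over set partitions of the indices of $\nu$. Put $\Phi g=\Pi\hat g$, with $\Pi$ acting on the list. Thus
\begin{equation}\label{eq:Phi}
\Phi g(h;\nu)=\sum_{B_0,\{B_1,\dots,B_r\}}g(h+\nu_{B_0};\nu_{B_1},\dots,\nu_{B_r}),
\end{equation}
where $B_0$ is any subset of the indices and $\{B_1,\dots,B_r\}$ partitions its complement. This imitates the expansion of $x_1^c\mathsf p_{\vec d}$ into monomials.

\begin{lemma}\label{lem:alg}
We have $\Phi\K=\J\Phi$.
\end{lemma}

\begin{proof}
We compare the terms with and without $\beta^{-1}$ separately. In a term of \eqref{eq:Phi}, write $h'=h+\nu_{B_0}$ and $\mu=(\nu_{B_1},\dots,\nu_{B_r})$.

The function $\Phi g(h+\nu_i;\nu\setminus i)$ is the part of \eqref{eq:Phi} with $i\in B_0$. Therefore
\[
h\,\Phi g(h;\nu)+\sum_i\nu_i\,\Phi g(h+\nu_i;\nu\setminus i)=\sum h'g(h';\mu),
\]
so the terms with $\beta^{-1}$ agree.

In $\int_0^h\Phi g(h-q;\nu\cup q)\,\dd q$ the new entry $q$ joins $B_0$, forms a new part, or joins some $B_i$. The first option gives $h\,\Phi g$. So the remaining terms of $2\J\Phi g$ equal
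\[
\sum\Bigl[\int_0^hg(h'-q;\mu\cup q)\,\dd q+\sum_i\int_{\mu_i}^{\mu_i+h}g(h'+\mu_i-q;(\mu\setminus i)\cup q)\,\dd q\Bigr].
\]
The corresponding terms of $2\Phi\K g$ are the same, except that all upper limits are $h'$. The difference is therefore
\[
\sum\int_{h+\nu_{B'}}^{h+\nu_{B_0}}g(h+\nu_{B_0}+\nu_{B'}-q;\mu'\cup q)\,\dd q.
\]
Here $(B_0,B')$ runs over ordered pairs of disjoint, possibly empty, sets of indices, and $\mu'$ is the list of sums for an arbitrary partition of the other indices. Swapping $B_0$ and $B'$ reverses the integral, so the difference vanishes.
\end{proof}

Call $G$ \emph{tame} if $|G(\mu)|\le C_re^{\sigma|\mu|}$ on lists of length $r$, for some $\sigma$ and $C_r$. Consider the ways to finish a stage from $(h;\mu)$ in time $t$, with exactly $j$ events other than deaths. Let $g^{(j)}_t(h;\mu)$ be their total weight, where the final list is weighted by a tame function $G$. Splitting at the first event, and putting $g^{(-1)}=0$, we get
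\begin{multline}\label{eq:g}
g^{(j)}_t(h;\mu)=\one_{j=0}F_0(t;h)G(\mu)+\int_0^t\sS_{t-u}\K g^{(j-1)}_u(h;\mu)\,\dd u\\
-\frac12\sum_i\int_0^tF_0(t-u;h)\,g^{(j)}_u(\mu_i;\mu\setminus i)\,\dd u.
\end{multline}

All integrals here converge absolutely. Indeed, \eqref{eq:hit} gives
\[
g^{(0)}_t(h;\mu)=\sum_B(-1)^{|B|}|B|!\,F_0(t;h+\mu_B)\,G(\mu\setminus B).
\]
In each $q$-integral of $\K g_t^{(0)}$, the argument of $F_0$ either has slope $-1$ in $q$, or is a constant no smaller than the length of the interval. Both $\int F_0(t;h)\,\dd h$ and $\sup_hhF_0(t;h)$ are $O(t^{-1/2})$, so $|\K g^{(0)}_t|\le C_rt^{-1/2}e^{\sigma(h+|\mu|)}$. Induction on $j$ and $r$ in \eqref{eq:g}, with $\int_0^\infty\frac12F_0(t;h)\,\dd t=1$, then bounds $g^{(j)}_t$ by $C_{r,j}e^{(\sigma+j)(h+|\mu|)}$ for $j\ge1$ and bounded $t$.

\begin{lemma}\label{lem:inter}
If $f^{(j)}$ is built by \eqref{eq:f} from $\Pi G$, then $\Phi g^{(j)}_t=f^{(j)}_t$.
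\end{lemma}

\begin{proof}
Write \eqref{eq:g} at the height $h+p$ and apply the version of \eqref{eq:hit} for $F,F_0$ to each kernel. The paths that reach $p$ reassemble into $g^{(j)}_u(p;\mu)$, so
\[
g^{(j)}_t(h+p;\mu)=\int_0^t\sS_{t-u}\bigl[\K g^{(j-1)}_u(\cdot+p;\mu)\bigr](h)\,\dd u+\frac12\int_0^tF_0(t-u;h)\,g^{(j)}_u(p;\mu)\,\dd u.
\]
Use this with $(\mu_i;\mu\setminus i)$ in place of $(p;\mu)$, sum over $i$, and add \eqref{eq:g}. The death terms cancel, and we are left with
\[
\hat g^{(j)}_t=\one_{j=0}F_0(t;h)G(\mu)+\int_0^t\sS_{t-u}\widehat{\K g^{(j-1)}_u}\,\dd u.
\]
Now apply $\Pi$, which commutes with $\sS_t$. By Lemma \ref{lem:alg}, the functions $\Phi g^{(j)}$ satisfy the recursion \eqref{eq:f}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LM}}

Absolute convergence is given by Lemma \ref{lem:abs} and Proposition \ref{prop:limit}(a). A complete stage of duration $k$, with $j$ events other than deaths, acts on tame functions by
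\[
\U^{(j)}_\epsilon G(\mu)=\int_0^\infty I_0(\epsilon;y)\Bigl[g^{(j)}_{k-\epsilon}(y;\mu)+\sum_ie^{\epsilon\mu_i/\beta}g^{(j)}_{k-\epsilon}(y+\mu_i;\mu\setminus i)\Bigr]\dd y,
\]
and the result is again tame. By Lemma \ref{lem:abs}, $\bL_{\beta,\epsilon}$ is the series \eqref{eq:M} with $\U^{(j)}_\epsilon$ in place of $\T^{(j)}$.

Applying $\Pi$ to the square bracket gives the sum \eqref{eq:Phi} with the extra factor
\[
e^{\epsilon\nu_{B_0}/\beta}=\sum_{B\subset B_0}w_B,\qquad w_B=\prod_{i\in B}(e^{\epsilon\nu_i/\beta}-1).
\]
By Lemma \ref{lem:inter} we get $\Pi\,\U^{(j)}_\epsilon=\T^{(j)}_\epsilon\Pi$, where, with $f^{(j)}$ built from $G$,
\begin{equation}\label{eq:Teps}
\T^{(j)}_\epsilon G(\nu)=\sum_Bw_B\int_0^\infty I_0(\epsilon;y)\,f^{(j)}_{k-\epsilon}(y+\nu_B;\nu\setminus B)\,\dd y.
\end{equation}
The operator $\Pi$ commutes with $e^{-s|\nu|/2}$, fixes $\one_\varnothing$, and preserves values at $\varnothing$. Hence $\bL_{\beta,\epsilon}$ is also the series \eqref{eq:M} with $\T^{(j)}_\epsilon$ in place of $\T^{(j)}$. By Lemma \ref{lem:bound} and telescoping, it remains to show that
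\begin{equation}\label{eq:eps}
\sum_{j\ge0}\bigl\|\T^{(j)}_\epsilon G-\T^{(j)}(k)G\bigr\|_{\sigma'+1}\le C_{k,\sigma}\,\epsilon^{1/4}\|G\|_\sigma,\qquad\sigma'=\sigma+2C_0k.
\end{equation}

Let $\|G\|_\sigma=1$. Lemma \ref{lem:bound} gives $\sum_j\|f^{(j)}_t\|_{\sigma'}\le C$ for $k/2\le t\le k$. The left-hand side of \eqref{eq:eps} has three parts, and we bound each by \eqref{eq:three} and \eqref{eq:IF}.
\begin{itemize}
\item The terms $B\ne\varnothing$ of \eqref{eq:Teps} have $\sum_{B\neq\varnothing}w_B=e^{\epsilon|\nu|/\beta}-1\le C\epsilon e^{|\nu|}$. Their integrals, summed over $j$, are at most $C\epsilon^{-3/4}e^{\sigma'|\nu|}$.
\item In the term $B=\varnothing$, replacing $I_0$ by $F_0$ costs $C\epsilon\cdot\epsilon^{-3/4}$.
\item The resulting expression $\langle F_0(\epsilon),f^{(j)}_{k-\epsilon}\rangle$ equals $\T^{(0)}(k)G$ for $j=0$. For $j\ge1$ it is the integral defining $\T^{(j)}(k)G$, restricted to $u<k-\epsilon$. The omitted parts add up to at most $C\int_0^\epsilon t^{-3/4}\dd t$.
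\end{itemize}
Each part is $O(\epsilon^{1/4})$, which proves \eqref{eq:eps}. \qed

\section{Random process convergence}

\subsection{Time increments}

\begin{lemma}\label{lem:incr}
Fix $k>0$. Let $\lambda$ be the stationary DBM with $n$ particles, where $|N/n-1|\le\frac14$ and $N$ is large. Then for $\tau\ge0$,
\[
\E\bigl|a_i(\lambda(\eta\tau))-a_i(\lambda(0))\bigr|^4\le C\tau^2,\qquad\E\bigl|X_k(\lambda(\eta\tau))-X_k(\lambda(0))\bigr|^4\le C_k\tau^2.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be $a_i$ or $X_k$, and let $t=\eta\tau$. It\^o's formula gives $\phi(\lambda(t))-\phi(\lambda(0))=M_t+\int_0^t\psi(\lambda(u))\,\dd u$ for some function $\psi$, where $M_t=\int_0^t\nabla\phi\cdot\dd W$. The process $u\mapsto\lambda(t-u)$ has the same law as $\lambda$. Therefore $\phi(\lambda(0))-\phi(\lambda(t))=\tilde M_t+\int_0^t\psi(\lambda(u))\,\dd u$, where $\tilde M_t$ has the law of $M_t$. Subtracting the two identities removes the drift. The Burkholder--Davis--Gundy inequality and stationarity then give
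\[
\E|\phi(\lambda(t))-\phi(\lambda(0))|^4\le\E M_t^4\le Ct^2\,\E|\nabla\phi(\lambda(0))|^4.
\]
Finally, $|\nabla a_i|^2\le C/\eta$ and $|\nabla X_k|^2\le Ck^2X_{2k}/\eta$. The moment $\E X_{2k}^2$ is bounded by Propositions \ref{prop:exact} and \ref{prop:limit}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: existence.} Take $n=N$ and $\A^N_i(\tau)=a_i(\lambda(\eta\tau))$. By Propositions \ref{prop:exact} and \ref{prop:limit}(b) and Theorem \ref{thm:LM}, the joint moments of the variables $X_{k_\ell}(\lambda(\eta\tau_\ell))$ converge to $\bL_\beta$.

We check that $\A^N_i(0)$ is tight. Since $\E X_1$ is bounded, it is tight from above. If $\A^N_i(0)<-R$ and $k\le1$, then $X_k\le i(1+X_1)+e^{-kR/4}X_{k/2}$. Hence
\[
\PP[\A^N_i(0)<-R]\le\PP[X_k<1/k]+k\,\E\bigl[i(1+X_1)+e^{-kR/4}X_{k/2}\bigr].
\]
Send $N\to\infty$, then $R\to\infty$, then $k\to0$. The second term tends to $0$. So does the first, by Chebyshev's inequality and Proposition \ref{prop:limit}(c) with $m=1,2$.

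Lemma \ref{lem:incr} and Kolmogorov's criterion now show that $(\A^N_i)_{i\ge1}$ is tight in $C(\R)^{\N}$. Let $\A$ be a subsequential limit. It is ordered, stationary, and real-valued. For any sequence $z_1\ge z_2\ge\dots\ge0$ we have $z_i^{k/2}\le i^{-1}\sum_lz_l^{k/2}$, and therefore
\begin{equation}\label{eq:tail}
\sum_{i>M}z_i^k\le\frac1M\Bigl(\sum_iz_i^{k/2}\Bigr)^2.
\end{equation}
With $z_i=e^{\A^N_i/2}$, the right-hand side has expectation $O(1/M)$ uniformly in large $N$. So the full sums $X_{k_\ell}(\lambda(\eta\tau_\ell))$ converge jointly in law to the corresponding sums for $\A$. All their moments are bounded, and \eqref{eq:main} follows.

\emph{Step 2: uniqueness.} Following \cite{GXZ}, we pass to the counting functions $\mathcal N(\tau,x)=\#\{i:\A_i(\tau)>x\}$ of an arbitrary ordered family satisfying \eqref{eq:main}. The measure $\E\bigotimes_{\ell=1}^m\sum_i\delta_{\A_i(\tau_\ell)}$ on $\R^m$, where particles at $-\infty$ are omitted, has a finite Laplace transform on the open positive orthant. It is therefore determined by \eqref{eq:main}, and so are all mixed moments of $\mathcal N$.

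We have $\mathcal N(\tau,x)\le e^{-kx/2}\sum_ie^{k\A_i(\tau)/2}$. Choosing $k=1/m$ in Proposition \ref{prop:limit}(a) gives
\[
\E\,\mathcal N(\tau,x)^m\le e^{-x/2}C^mm^{3m/2}.
\]
Give the variables $\sqrt{\mathcal N(\tau_\ell,x_\ell)}$ independent symmetric random signs. By the last bound, the resulting vector has an entire moment generating function. Its mixed moments are zero or are mixed moments of $\mathcal N$, so its law is determined. Since $\{\A_i(\tau)>x\}=\{\mathcal N(\tau,x)\ge i\}$, the finite-dimensional distributions of $\A$ are determined. By continuity, so is its law. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

By uniqueness, the whole sequence $\A^N$ converges to $\A$. The rescaled DBM in Theorem \ref{thm:conv} has the law of $\tau\mapsto\A^N(\eta^{-1}\log(1+\eta\tau))$, so it has the same limit.

For the corners process, attach the time $\tau=(N-n)\eta^2$ to the row $n$, and restrict to a compact interval of times. Take rows $n>n'$ with times $\tau<\tau'$, so that $\eta\le(\tau'-\tau)^{1/2}$. Expand $\E|X_k(y^n)-X_k(y^{n'})|^4$ into five mixed moments and express each by Proposition \ref{prop:exact}. In each of them replace $\kappa=N/n'$ by $N/n$. By Proposition \ref{prop:limit}(a), the error is at most $C(n-n')/N=C\eta(\tau'-\tau)$. By Proposition \ref{prop:exact} in setting (D), the new expression is the fourth moment of an increment of $X_k$ for the DBM with $n$ particles, over the time $\log(n/n')\le C\eta(\tau'-\tau)$. Lemma \ref{lem:incr} thus gives
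\[
\E|X_k(y^n)-X_k(y^{n'})|^4\le C(\tau'-\tau)^{3/2}.
\]
So for each $k\in\N$ the linear interpolation of $\tau\mapsto X_k(y^n)$ is tight in the uniform topology.

As in \cite{GXZ}, it remains to pass from power sums to particles. Put $z_i=e^{a_i(y^n)/2}$, with $z_i=0$ for $i>n$, so that $X_k=\sum_iz_i^k$. The set $\{z_1\ge z_2\ge\dots\ge0,\ \sum_iz_i\le R\}$ is compact in the product topology. The power sums with $k=2,3,\dots$ are continuous on it, because $z_i\le R/i$. They separate points, because $z_1=\lim_kX_k^{1/k}$, and so on inductively. Hence on this set each $z_i$ is a uniformly continuous function of $(X_k)_{k\ge2}$, in the product topology. Since $\sup_\tau X_1$ is tight, the linear interpolations of the $z_i$ are tight. They also differ from the step functions by $o(1)$, uniformly and in probability.

For any subsequential limit, the argument based on \eqref{eq:tail} shows that $(2\log z_i)_{i\ge1}$ satisfies \eqref{eq:main}. By Theorem \ref{thm:main} it has the law of $\A$. In particular the limiting $z_i$ are positive, so we may take logarithms in the convergence. Finally, replacing $n=\lfloor N-\tau N^{2/3}\rfloor$ by $N-\tau N^{2/3}$ in the normalization changes each curve by $O(N^{-1/3})$ in probability. \qed

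\appendix
\section{Random walk kernels}

\begin{lemma}\label{lem:walk}
Let $t>0$, $0\le\eta\le1$, $\sigma\ge0$, and $\eta\sigma\le1$.
\begin{itemize}
\item[(i)] $0\le F^\eta(t;h,h')\le P^\eta_t(h-h')$, and $\int P^\eta_t(x)e^{\pm\sigma x}\,\dd_\eta x\le e^{\sigma^2t}$.
\item[(ii)] $\|e^{\sigma h}F^\eta_0(t;h)\|_{L^2(\dd_\eta h)}\le Ct^{-3/4}e^{2\sigma^2t}$.
\item[(iii)] For fixed $t$, as $\eta\to0$ we have $P^\eta_t\to P_t$ and $F^\eta_0\to F_0$ uniformly on the lattice. Moreover, $P^\eta_t(x)$ and $|F^\eta_0(t;x)|$ are at most $C_{t,\sigma}e^{-\sigma|x|}$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim of (i) is the reflection principle. The two-sided Laplace transforms of $P^\eta_t(x)$ and of $F^\eta_0(t;x)=\eta^{-1}(P^\eta_t(x-\eta)-P^\eta_t(x+\eta))$ are
\[
\varphi(z)=\exp\bigl(t\eta^{-2}(\cosh\eta z-1)\bigr)\qquad\text{and}\qquad2\eta^{-1}\sinh(\eta z)\,\varphi(z).
\]
At $\eta=0$ they are $e^{tz^2/2}$ and $2ze^{tz^2/2}$. Let $z=\pm\sigma+\mathrm i\xi$ with $|\xi|\le\pi/\eta$. Then $\operatorname{Re}\cosh\eta z-1\le\eta^2(\sigma^2-2\xi^2/\pi^2)$ and $|\sinh\eta z|\le C\eta|z|$. So the two transforms are bounded by $e^{t\sigma^2-2t\xi^2/\pi^2}$ and by $C|z|$ times this quantity. Setting $\xi=0$ gives (i). Plancherel's theorem bounds the square of the norm in (ii) by $Ct^{-3/2}(1+t\sigma^2)e^{2t\sigma^2}$. Fourier inversion and dominated convergence give (iii).
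\end{proof}

\end{document}
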